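\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{Bruhat intervals in spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Borel orbits of a spherical variety are ordered by inclusion of their
closures. For flag varieties and toric varieties, the intervals of this order
are shellable. We show that in general they are not even Cohen-Macaulay: an
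iterated suspension of every real projective space occurs, up to homotopy, as
an open interval. We also prove that the order is homotopy Cohen-Macaulay for
all symmetric spaces without edges of type N, and for products of two
cominuscule flag varieties of a simply laced group.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected complex reductive group with Borel subgroup $B$, and let
$X$ be a \emph{spherical variety}, that is, a normal $G$-variety with finitely
many $B$-orbits. Inclusion of closures defines the \emph{Bruhat order} on the
set $\cB(X)$ of these orbits. Its topology is well understood in the two basic
examples. For a flag variety the intervals are shellable by a theorem of
Bj\"orner and Wachs \cite{BW}. For a toric variety they are dual to face
lattices of polytopes, which are shellable by a theorem of Bruggesser and Mani
\cite{BM}. In both cases they are therefore Cohen-Macaulay over every field.
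Results of the same kind have been obtained for several other families (see
below), and the question arises whether they extend to all spherical varieties.

We answer this question in the negative, and we give a criterion under which
the Cohen-Macaulay property does hold. The criterion involves the \emph{weak
order} on $\cB(X)$, whose edges have one of the types U, T and N (see Section
\ref{sec-weak}). It has the following consequence.

\begin{mainthm}\label{thm-cm}
The poset $\cB(X)$ is homotopy Cohen-Macaulay in each of the following cases.
\begin{enumerate}[\rm (i)]
\item $X$ is homogeneous, has no edge of type {\rm N}, and its minimal orbits
for the weak order are closed. This includes every symmetric space with no edge
of type {\rm N}.
\item $G$ is simply laced and $X=G/P_1\times G/P_2$ with $P_1$ and $P_2$
cominuscule.
\end{enumerate}
\end{mainthm}

The proof rests on two observations.
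\begin{enumerate}[(a)]
\item If the orbit closures are normal and there is no edge of type N, then the
top of an edge of type T is the least upper bound of the two orbits below it
(Lemma \ref{lem-join}).
\item Under this last condition, the homotopy type of an open interval $(x,y)$
is built from those of intervals with a smaller upper end, unless $y$ is minimal
for the weak order (Propositions \ref{prop-raised} and \ref{prop-stable}).
\end{enumerate}
An induction then leaves only the intervals whose upper end is minimal. In case
(i) these are empty. In case (ii) we use the description of the minimal orbits
by Achinger and Perrin \cite{AP} to compare them with intervals of Schubert
cells. The argument also gives a subtraction-free recursion for the absolute
value of the M\"obius function (Corollary \ref{cor-mobius}).

Our second result settles the general question.

\begin{mainthm}\label{thm-ex}
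Let $n\geq 4$. There is a spherical subgroup $H$ of $G=\SO_{2n+1}$, containing
a Borel subgroup of $\SO_{2n}$ with index two, such that $\cB(G/H)$ has an open
interval of dimension $2n-4$ homotopy equivalent to
$\Sigma^{n-2}\,\RP^{n-2}$. This interval is not Cohen-Macaulay over $\Z$ or
over $\mathbb{F}_2$. In particular it is not shellable.
\end{mainthm}

The same interval occurs in every equivariant embedding of $G/H$. We also show
that the assumption on edges in Theorem \ref{thm-cm}(i) cannot be dropped, even
for symmetric spaces (Proposition \ref{prop-sym}). Theorem \ref{thm-cm} does
not assert shellability. We do not know whether the absence of edges of type N
is by itself enough for all intervals to be Cohen-Macaulay over $\Z$, nor
whether there is an example as in Theorem \ref{thm-ex} with $H$ connected.

The Bruhat order of symmetric spaces was first studied systematically by
Richardson and Springer \cite{RS}. For the related posets of involutions,
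Incitti proved shellability in the classical types (see \cite{In} for type A),
and Hultman \cite{Hu} proved that open intervals of twisted involutions are
spheres. The order for $\GL_{p+q}/(\GL_p\times\GL_q)$ was described by Wyser
\cite{Wy}, and Bingham and D\'iaz Morera \cite{BD} shelled certain of its
subposets, the sects. For reductive monoids see Putcha \cite{Pu}. The idea of
analysing an interval by induction along a descent of its upper end comes from
Reading \cite{Rea} and Hultman \cite{Hu}. In their setting a simple reflection
matches the elements in pairs. Edges of type T destroy this matching, and (a)
is what replaces it. The normality needed in (a) is due to Brion \cite{Br} in
case (i) and to Achinger and Perrin \cite{AP} in case (ii). The torsion in
Theorem \ref{thm-ex} comes from a quotient of a Boolean lattice by a
permutation group. The corresponding quotient complexes were studied by Reiner
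\cite{Rei}.

Section \ref{sec-order} collects the facts that we need on posets and on the
weak order, and proves (a). Section \ref{sec-int} proves (b) and the reduction
to minimal orbits. Theorem \ref{thm-cm} is deduced in Section \ref{sec-proof}.
Section \ref{sec-ex} contains the examples and the proof of Theorem
\ref{thm-ex}.

\tableofcontents

\section{Structure of the Bruhat order}\label{sec-order}

\subsection{Posets}

We identify a finite poset with its order complex, whose simplices are the
chains. We write $(x,y)$, $[x,y)$ and $[x,y]$ for intervals and $\Sigma$ for
suspension, with $\Sigma\emptyset=S^0$. An empty wedge is a point. We use the
following standard facts, see \cite{Qu} and \cite[Sections 9--11]{Bj}.

\begin{lemma}\label{lem-top}
{\rm (i)} If $c:I\to I$ is order preserving and $c(c(z))=c(z)\geq z$ for all
$z$, then $c:I\to c(I)$ is a homotopy equivalence.

{\rm (ii)} An order preserving map $f:I\to Q$ is a homotopy equivalence if all
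the posets $f^{-1}(Q_{\geq q})$ are contractible, or if all the posets
$f^{-1}(Q_{\leq q})$ are contractible.

{\rm (iii)} Let $d\geq1$. A $(d-1)$-connected complex remains
$(d-1)$-connected when one attaches a cone over a $(d-2)$-connected subcomplex.
\end{lemma}

A complex of dimension $d$ is a \emph{bouquet} if it is $(d-1)$-connected, that
is, homotopy equivalent to a wedge of $d$-spheres. This is no condition for
$d\leq0$. A poset is \emph{homotopy Cohen-Macaulay} if, after adjoining a least
and a greatest element, it is graded and all its open intervals are bouquets.
Shellable posets are homotopy Cohen-Macaulay, and these are Cohen-Macaulay over
$\Z$ and over every field.

Let $X$ be a spherical variety. We denote $B$-orbits by lower case letters, so
that $x\leq y$ means $x\subseteq\bar y$. An orbit $y$ is affine, hence
$\bar y\setminus y$ has pure codimension one in $\bar y$. It follows that
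$(x,y)$ is pure of dimension
\[
d(x,y)=\dim y-\dim x-2 .
\]
If all closed $B$-orbits have the same dimension $c$, we let $\hat\cB(X)$ be
$\cB(X)$ with a new least element $\hat0$, and we put $\dim\hat0=c-1$. The
formula for $d(x,y)$ then holds in $\hat\cB(X)$. Since $\cB(X)$ has a greatest
element, it is homotopy Cohen-Macaulay as soon as all open intervals of
$\hat\cB(X)$ are bouquets.

\subsection{Weak order}\label{sec-weak}

Let $P\supset B$ be a minimal parabolic subgroup, so that
$P/B\simeq\mathbb{P}^1$. For $z\in\cB(X)$ let $m(z)=m_P(z)$ be the dense
$B$-orbit of $Pz$. The action map $\pi_z:P\times^B\bar z\to X$ is proper, so
$\overline{m(z)}=P\bar z$. Hence $m$ is order preserving and
$m(m(z))=m(z)\geq z$. We say that $P$ \emph{raises} $z$ if $m(z)\neq z$. The
pairs $(z,m(z))$ obtained in this way are the \emph{edges}, and they generate
the \emph{weak order}.

If $P$ raises $z$, then the non-dense $B$-orbits of $Pz$ are closed of
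codimension one in $Pz$, and the edge has one of three types (see \cite{RS} and
\cite[Section 1]{Br}):
\begin{itemize}
\item[(U)] $Pz$ consists of two $B$-orbits and $\pi_z$ is birational onto its
image;
\item[(T)] $Pz$ consists of three $B$-orbits and $\pi_z$ is birational onto its
image;
\item[(N)] $Pz$ consists of two $B$-orbits and $\pi_z$ has degree two onto its
image.
\end{itemize}

Let $q=m(q)$. We have $m(z)\geq q$ if and only if $\bar z$ meets the $P$-orbit
$Pq$. Since $\bar z\cap Pq$ is closed in $Pq$ and $B$-stable, this gives
\begin{equation}\label{eq-lift}
m(z)\geq q\iff z\geq u\ \text{ for some $B$-orbit $u$ closed in $Pq$.}
\end{equation}

\subsection{The join condition}

\begin{definition}
The variety $X$ satisfies the \emph{join condition} if the following holds for
every minimal parabolic subgroup $P\supset B$. Whenever a $P$-orbit consists of
a dense $B$-orbit $q$ and two other $B$-orbits $u_1$ and $u_2$, every
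$z\in\cB(X)$ with $z\geq u_1$ and $z\geq u_2$ satisfies $z\geq q$.
\end{definition}

\begin{lemma}\label{lem-join}
If $X$ has no edge of type {\rm N} and its $B$-orbit closures are normal, then
$X$ satisfies the join condition.
\end{lemma}

\begin{proof}
Let $z\geq u_1,u_2$. If $m(z)=z$, then $z\geq m(u_1)=q$. Otherwise $\pi_z$ is
proper and birational onto the normal variety $P\bar z$, so its fibres are
connected. Its fibre over a point $p\in Pq$ is
\[
\{gB\in P/B\ :\ g^{-1}p\in\bar z\}.
\]
This set has at least two points, since $\bar z$ contains $u_1$ and $u_2$. It
is therefore all of $P/B$, and $Pq\subseteq\bar z$.
\end{proof}

The next result is due to Brion \cite{Br}. We recall his argument.

\begin{lemma}\label{lem-normal}
If $X$ is homogeneous and has no edge of type {\rm N}, then its $B$-orbit
closures are normal.
\end{lemma}

\begin{proof}
Let $Y$ be a non-normal orbit closure of maximal dimension, let $\nu$ be its
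normalisation and let $\mathcal{C}$ be the cokernel of $\cO_Y\to\nu_*\cO$.
Choose a component $Z$ of maximal dimension of the support of $\mathcal{C}$.
As $X$ is homogeneous, some minimal parabolic subgroup $P$ does not stabilise
$Z$. Then $P$ does not stabilise $Y$, so $PY$ is normal and
$\pi:P\times^BY\to PY$ is birational. The structure sheaves of $P\times^BY$ and
of its normalisation thus have the same direct image. Moreover
$R^1\pi_*\cO=0$, because $P\times^BY$ is closed in $\mathbb{P}^1\times PY$.
Hence $\pi_*(P\times^B\mathcal{C})=0$. But the support of
$P\times^B\mathcal{C}$ has dimension $\dim PZ$, so its fibre over a general
point of $PZ$ is finite and non-empty. This is a contradiction.
\end{proof}

\section{Intervals and the weak order}\label{sec-int}

In this section we work in $\cB(X)$, or in $\hat\cB(X)$ when it is defined. In
the second case we put $m(\hat0)=\hat0$ and treat $\hat0$ as a $P$-orbit which
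consists of a single $B$-orbit.

We fix an orbit $y$ which is not minimal for the weak order, and a minimal
parabolic subgroup $P$ raising some orbit $y_1$ to $y$. If the edge has type T,
we denote by $y_2$ the third $B$-orbit of $Py$. Otherwise all terms involving
$y_2$ are to be omitted. Let $x<y$ with $d(x,y)\geq0$, so that $x$ is not
contained in $Py$. We set
\[
I=(x,y),\qquad I_0=I\setminus\{y_1,y_2\}.
\]
The poset $I_0$ is stable under $m$. Each $y_i$ with $y_i>x$ is maximal in $I$,
so $I$ is obtained from $I_0$ by attaching a cone over $(x,y_i)$ for each such
$i$.

\subsection{The case where $P$ raises $x$}

\begin{proposition}\label{prop-raised}
If $m(x)\neq x$, then
\[
(x,y)\simeq\bigvee_{y_i>x}\Sigma\,(x,y_i).
\]
\end{proposition}

\begin{proof}
The orbit $m(x)$ lies in $I_0$ and is the least element of $m(I_0)$. By Lemma
\ref{lem-top}(i), $I_0$ is contractible. Collapsing it to a point gives the
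result.
\end{proof}

\subsection{The case where $P$ does not raise $x$}

We now assume that $m(x)=x$ and that $X$ satisfies the join condition. Let
$x_1,\dots,x_s$ be the $B$-orbits of $Px$ other than $x$, where
$0\leq s\leq2$. We set
\[
Q=\{q\in(x,y)\ :\ m(q)=q\},\qquad J=\{z<y_1\ :\ m(z)>x\}.
\]
An orbit $z<y_1$ is too small to lie in $Py$, so $m$ maps $J$ to $Q$.

\begin{lemma}\label{lem-fibres}
The maps $m:I_0\to Q$ and $m:J\to Q$ are homotopy equivalences.
\end{lemma}

\begin{proof}
For the first map this is Lemma \ref{lem-top}(i). For the second, let
$q\in Q$. By \eqref{eq-lift} we have
\[
\{z\in J\ :\ m(z)\geq q\}=\bigcup_u\,[u,y_1),
\]
where $u$ runs over the $B$-orbits closed in $Pq$ with $u<y_1$. There is at
least one such $u$, by \eqref{eq-lift} applied to $y_1$. If there is only one,
the union is a cone. If there are two, say $u_1$ and $u_2$, the join condition
gives $q<y_1$ and
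\[
[u_1,y_1)\cap[u_2,y_1)=[q,y_1).
\]
Every chain of the union lies in one of the $[u_i,y_1)$. We thus have two cones
meeting along a cone, which is again contractible. Lemma \ref{lem-top}(ii)
applies.
\end{proof}

\begin{proposition}\label{prop-stable}
Under the above assumptions,
\[
(x,y)\setminus\{y_2\}\simeq\bigvee_{x_i<y_1}(x_i,y_1).
\]
\end{proposition}

\begin{proof}
Let $J'=J\cup\{x\}$ if $x<y_1$, and $J'=J$ otherwise. We first show that
$I\setminus\{y_2\}\simeq J'$. If $x\not<y_1$, then $I\setminus\{y_2\}=I_0$ and
this is Lemma \ref{lem-fibres}. If $x<y_1$, then $I\setminus\{y_2\}$ is the
mapping cone of the inclusion $(x,y_1)\subseteq I_0$. Since $x$ is minimal in
$J'$, the poset $J'$ is the mapping cone of the inclusion $(x,y_1)\subseteq J$.
By Lemma \ref{lem-fibres}, both are homotopy equivalent to the mapping cone of
$m:(x,y_1)\to Q$.

It remains to identify $J'$. If $s=0$, then \eqref{eq-lift} gives $x<y_1$ and
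$J'=[x,y_1)$, which is contractible. The same is clear for $x=\hat0$. If
$s\geq1$, then \eqref{eq-lift} shows that $x_i<y_1$ for at least one $i$, and
that
\[
J'=\bigcup_{x_i<y_1}(x_i,y_1).
\]
If this union has one term, we are done. If it has two, then every chain of
$J'$ lies in one of them, and by the join condition they meet along the cone
$[x,y_1)$. Their union is then homotopy equivalent to their wedge.
\end{proof}

\subsection{Reduction to minimal orbits}

\begin{theorem}\label{thm-red}
Let $X$ be a spherical variety satisfying the join condition. Assume that the
intervals $(x,y)$ of $\cB(X)$ with $y$ minimal for the weak order are bouquets.
Then all open intervals of $\cB(X)$ are bouquets. The same statement holds for
$\hat\cB(X)$.
\end{theorem}

\begin{proof}
We argue by induction on $\dim y$. We may assume that $d=d(x,y)\geq1$ and that
$y$ is not minimal. Choose $P$ and $y_1$ as above.

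Suppose that $P$ raises $x$. By induction, the intervals $(x,y_i)$ in
Proposition \ref{prop-raised} are bouquets of dimension $d-1$. Hence $(x,y)$ is
$(d-1)$-connected.

Suppose that $m(x)=x$. By induction, the intervals $(x_i,y_1)$ in Proposition
\ref{prop-stable} are bouquets of dimension $d$. Hence $(x,y)\setminus\{y_2\}$
is $(d-1)$-connected. If $y_2>x$, then putting $y_2$ back attaches a cone over
$(x,y_2)$, which by induction is a bouquet of dimension $d-1$. We conclude by
Lemma \ref{lem-top}(iii).
\end{proof}

In this situation the number of spheres in $(x,y)$ is $\beta(x,y)=|\mu(x,y)|$,
where $\mu$ is the M\"obius function. We put $\beta(x,y)=0$ if $x\not\leq y$.
Taking Euler characteristics in the two propositions gives the following
recursion.

\begin{corollary}\label{cor-mobius}
Under the assumptions of Theorem \ref{thm-red}, and with $x$, $y$ and $P$ as at
the beginning of this section,
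\[
\beta(x,y)=
\begin{cases}
\beta(x,y_1)+\beta(x,y_2)&\text{if $P$ raises $x$,}\\[2pt]
\sum_{i=1}^s\beta(x_i,y_1)+\beta(x,y_2)&\text{otherwise.}
\end{cases}
\]
\end{corollary}

\section{Proof of Theorem \ref{thm-cm}}\label{sec-proof}

A parabolic subgroup is called cominuscule if its unipotent radical is abelian.
For case (ii) we need three results of Achinger and Perrin.

\begin{proposition}[\cite{AP}]\label{prop-ap}
Let $G$ be simply laced, let $P_1,P_2\supseteq B$ be cominuscule and let
$X=G/P_1\times G/P_2$. Then $X$ has no edge of type {\rm N}, its $B$-orbit
closures are normal, and every $B$-orbit which is minimal for the weak order is
an orbit of $B\times B$.
\end{proposition}

\begin{lemma}\label{lem-cells}
Let $X$ be as in Proposition \ref{prop-ap} and let $x<y$ in $\cB(X)$, with $y$
minimal for the weak order. Then $(x,y)$ is a bouquet.
\end{lemma}

\begin{proof}
Let $c(z)$ be the dense $B$-orbit of $(B\times B)z$. Its closure is the
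smallest closed $B\times B$-stable subset containing $z$. Hence $c$ is order
preserving and $c(c(z))=c(z)\geq z$. Since $y$ is an orbit of $B\times B$, we
have $c(z)<y$ for all $z<y$. By Lemma \ref{lem-top}(i), the interval $(x,y)$ is
homotopy equivalent to its image under $c$.

If $c(x)\neq x$, this image has the least element $c(x)$ and is contractible.
If $c(x)=x$, it is the open interval between the Schubert cells $(B\times B)x$
and $y$ of the flag variety $(G\times G)/(P_1\times P_2)$. This interval has
dimension $d(x,y)$, and it is shellable by \cite{BW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cm}]
(i) Write $X=G/H$. The closed $B$-orbits of $X$ correspond to the closed
$H$-orbits of $G/B$, with the same codimension. Such an $H$-orbit is complete
and has solvable stabilisers, so its components are flag varieties of $H^0$.
All closed $B$-orbits therefore have the same dimension, and $\hat\cB(X)$ is
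defined. The join condition holds by Lemmas \ref{lem-normal} and
\ref{lem-join}. If $y$ is minimal for the weak order, then it is closed, and
the only open interval with upper end $y$ is $(\hat0,y)=\emptyset$. Theorem
\ref{thm-red} applies. Finally, in a symmetric space the minimal orbits are
closed by \cite{Sp} and \cite{RS}.

(ii) The only closed $B$-orbit is the $B$-fixed point. Hence $\hat\cB(X)$ is
defined, and each interval $(\hat0,y)$ is empty or a cone. The join condition
holds by Proposition \ref{prop-ap} and Lemma \ref{lem-join}. We conclude by
Lemma \ref{lem-cells} and Theorem \ref{thm-red}.
\end{proof}

\begin{remark}
Let $G$ be simply laced and let $L$ be a Levi subgroup of a cominuscule
parabolic subgroup. The symmetric space $G/L$ is the open $G$-orbit of a
variety as in Proposition \ref{prop-ap}, so it has no edge of type N. Case (i)
therefore covers $\GL_{p+q}/(\GL_p\times\GL_q)$, $\SO_{2n}/\GL_n$,
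$\SO_{2n+2}/(\SO_2\times\SO_{2n})$ and the two spaces of this kind in types
$E_6$ and $E_7$.
\end{remark}

\section{Examples of non Cohen-Macaulay intervals}\label{sec-ex}

In this section we use the isomorphism between $\cB(G/H)$ and the poset of
$H$-orbits in $G/B$. We first compute the homotopy type of some quotients of a
Boolean lattice. We then find one of them in a quotient of the Weyl group of
type $D_n$, and finally in the Bruhat order of a spherical homogeneous space.

\subsection{Quotients of a Boolean lattice}

Let $S$ be a set with $2k$ elements, divided into $k$ pairs. The group
$\{\pm1\}^k$ acts on $S$, the $i$-th factor exchanging the two elements of the
$i$-th pair. It also acts on the unit sphere $S^{k-1}\subset\R^k$ by sign
changes. For a subgroup $E\subseteq\{\pm1\}^k$, let $L_E$ be the set of
$E$-orbits of non-empty proper subsets of $S$. We order it by $EA\leq EA'$ if
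$A\subseteq eA'$ for some $e\in E$.

\begin{lemma}\label{lem-bool}
The poset $L_E$ is homotopy equivalent to $\Sigma^{k-1}(S^{k-1}/E)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the boundary of the simplex with vertex set $S$, and let $|A|$
be the face spanned by $A$. The group $E$ preserves the cardinality of subsets,
so each simplex of the barycentric subdivision of $\Delta$ maps injectively to
$\Delta/E$. Hence $\Delta/E$ is a regular cell complex, whose cells are the
$E$-orbits of chains of non-empty proper subsets of $S$. Sending a chain to its
largest member defines an order preserving map $f$ from the poset of cells to
$L_E$. The cells $\sigma$ with $f(\sigma)\leq EA$ form the subcomplex
\[
\Big(\bigcup_{e\in E}|eA|\Big)\Big/E .
\]

We claim that it is contractible. If $A$ contains a pair, then the midpoint of
this pair is fixed by $E$ and lies in every $|eA|$. The union contracts
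linearly and equivariantly onto this point. If $A$ contains no pair, then any
$e\in E$ sending a point of $|A|$ into $|A|$ fixes that point. The quotient is
then homeomorphic to the simplex $|A|$. This proves the claim, and
$L_E\simeq\Delta/E$ by Lemma \ref{lem-top}(ii).

Finally, $\Delta$ is equivariantly homeomorphic to the unit sphere of the
sum-zero subspace of $\R^S$. This subspace is the direct sum of the trivial
representation $\R^{k-1}$ and of $\R^k$ with the action by sign changes. Thus
$\Delta/E$ is the join of $S^{k-2}$ and $S^{k-1}/E$.
\end{proof}

\subsection{A Boolean interval in type $D$}

Let $n\geq2$ and $k=n-1$. Let $W$ be the Weyl group of type $D_n$, acting on
the span of $\epsilon_1,\dots,\epsilon_n$. Its simple reflections are
$s_1,\dots,s_{k-1},a,b$, where $s_i$ exchanges $\epsilon_i$ and
$\epsilon_{i+1}$, and where $a$ and $b$ are the reflections in
$\epsilon_k-\epsilon_n$ and $\epsilon_k+\epsilon_n$. Let $\tau$ be the
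automorphism of $W$ which exchanges $a$ and $b$ and fixes the $s_i$. It
preserves the Bruhat order.

Put $c_i=s_{k-i}s_{k-i+1}\cdots s_{k-1}$ and $p_i=c_1c_2\cdots c_i$, with
$p_0=1$. This expression of $p_i$ is a reduced word for the permutation
reversing $\epsilon_{k-i},\dots,\epsilon_k$. For a sequence
$A=(A_0,\dots,A_{k-1})$ of subsets of $\{a,b\}$, consider the word
\[
\underline{w}_A=A_0\,c_1\,A_1\,c_2\cdots c_{k-1}\,A_{k-1},
\]
in which $A_i$ stands for the product of its elements (note that $a$ and $b$
commute). Let $w_A\in W$ be its product. Write $v=p_{k-1}$ for the element
obtained when all $A_i$ are empty, and $w$ for the one obtained when all $A_i$
equal $\{a,b\}$. Both are fixed by $\tau$.

\begin{lemma}\label{lem-D}
The map $A\mapsto w_A$ is an isomorphism from the Boolean lattice of rank $2k$
onto the Bruhat interval $[v,w]$. Under it, $\tau$ exchanges $a$ and $b$ in
all the $A_i$ simultaneously.
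\end{lemma}

\begin{proof}
We have $w_A=r_0r_1\cdots r_{k-1}v$ with $r_i=p_iA_ip_i^{-1}$. The element
$r_i$ fixes $\epsilon_j$ for $j\neq k-i,n$. It sends $\epsilon_{k-i}$ to
$\epsilon_{k-i}$, $\epsilon_n$, $-\epsilon_n$ or $-\epsilon_{k-i}$, according
as $A_i$ is $\emptyset$, $\{a\}$, $\{b\}$ or $\{a,b\}$. Hence
$w_Av^{-1}(\epsilon_k)=r_0(\epsilon_k)$ determines $A_0$, then
$r_0^{-1}w_Av^{-1}(\epsilon_{k-1})$ determines $A_1$, and so on. The map is
therefore injective.

Recall that the Demazure product of a word is the largest element of $W$ having
a reduced expression among its subwords, and that this product is associative.
Every reduced expression of $v$ consists of $\ell(v)$ letters $s_i$, and
$\underline{w}_A$ has exactly $\ell(v)$ such letters. Therefore
\begin{itemize}
\item[$(*)$] a subword of $\underline{w}_A$ whose Demazure product is at least
$v$ equals $\underline{w}_{A'}$ for some $A'\subseteq A$.
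\end{itemize}

Suppose that $\underline{w}_A$ is not reduced, and let $t_1\cdots t_l$ be a
shortest non-reduced string of consecutive letters in it. By the exchange
condition, $t_1\cdots t_{l-1}$ and $t_2\cdots t_l$ are reduced words for the
same element. Deleting either $t_1$ or $t_l$ from $\underline{w}_A$ thus leaves
the Demazure product unchanged. By $(*)$, both letters lie in $\{a,b\}$.
Deleting both leaves the ordinary product unchanged, which contradicts
injectivity.

So all the words $\underline{w}_A$ are reduced. The subword property and $(*)$
now give $[v,w_A]=\{w_{A'}:A'\subseteq A\}$ for every $A$. This proves the
first assertion, and the second is clear.
\end{proof}

\subsection{Proof of Theorem \ref{thm-ex}}

Let $V'$ be a quadratic space with hyperbolic basis $e_{\pm1},\dots,e_{\pm n}$,
and let $V$ be the orthogonal sum of $V'$ and a non-degenerate line $\C e_0$.
Put $G=\SO(V)$ and $K=\SO(V')$, and let $T$ be the diagonal torus. The variety
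of isotropic flags $F_1\subset\dots\subset F_{n-1}$ in $V'$ is $K/B_K$, where
$B_K$ is the Borel subgroup of $K$ fixing the subspaces
$\langle e_1,\dots,e_i\rangle$ for $i\leq n-1$.

Let $t\in G$ exchange $e_n$ and $e_{-n}$, send $e_0$ to $-e_0$ and fix the
other basis vectors. It normalises $K$, $B_K$ and $T$, and it induces $\tau$ on
the Weyl group $W$ of $K$. We set
\[
H=B_K\rtimes\langle t\rangle .
\]
Simple $G$-modules are multiplicity free as $K$-modules. By the criterion of
Vinberg and Kimelfeld \cite{VK}, the subgroup $B_K$ is spherical in $G$, and
hence so is $H$.

Let $W/\tau$ be the set of $\tau$-orbits in $W$, where the orbit of $u$ is
below that of $u'$ if $u\leq u'$ or $u\leq\tau(u')$. A subposet is called
convex if it contains the interval between any two of its elements.

\begin{proposition}\label{prop-convex}
The poset $W/\tau$ is isomorphic to a convex subposet of $\cB(G/H)$.
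\end{proposition}

\begin{proof}
View $G/B$ as the variety of isotropic flags $F_1\subset\dots\subset F_n$ in
$V$, and set
\[
Z=\{F_\bullet\ :\ F_{n-1}\subset V',\ F_n\not\subset V'\}.
\]
This subset is $H$-stable and locally closed, so its $H$-orbits form a convex
subposet. Forgetting $F_n$ gives a smooth map $Z\to K/B_K$, equivariant for $K$
and for $t$. Its fibre is the conic of isotropic lines in
$F_{n-1}^\perp/F_{n-1}$, minus the two lines coming from $V'$. Over a $T$-fixed
point, $T$ acts on $F_{n-1}^\perp/F_{n-1}$ with weights
$\epsilon_j,0,-\epsilon_j$ for some $j$, so it acts transitively on the fibre.

The $B_K$-orbits of $Z$ are therefore the inverse images $Z_u$ of the Schubert
cells, for $u\in W$. They are ordered by the Bruhat order of $W$, and
$tZ_u=Z_{\tau(u)}$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ex}]
Since $v$ and $w$ are fixed by $\tau$, the open interval between their images
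in $W/\tau$ is the quotient of $(v,w)$ by $\tau$. By Lemma \ref{lem-D} this is
$L_E$, with $k=n-1$ and $E=\{\pm(1,\dots,1)\}$. It has dimension $2k-2=2n-4$,
and it is an open interval of $\cB(G/H)$ by Proposition \ref{prop-convex}. By
Lemma \ref{lem-bool} it is homotopy equivalent to $\Sigma^{n-2}\,\RP^{n-2}$.
For $n\geq4$ its homology in degree $n-1$ is $\Z/2$, with coefficients in $\Z$
or in $\mathbb{F}_2$. As $n-1<2n-4$, it is not Cohen-Macaulay over either ring.
\end{proof}

\begin{remark}
For $n=2$ we have $W=\{1,a,b,ab\}$. Take the product of $k$ copies of this
case, and let a subgroup $E\subseteq\{\pm1\}^k$ act through the $k$ copies of
$t$. The same argument shows that $L_E$ is an open interval in the Bruhat order
of $(\SO_5)^k/(B_K^k\rtimes E)$. Thus every quotient of a sphere by a group of
sign changes occurs as a Bruhat interval, up to suspension and homotopy.
\end{remark}

\subsection{A symmetric space}

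Let $G=\GL(V_+\oplus V_-)$ with $\dim V_+=\dim V_-=n$. Let
$K=\GL(V_+)\times\GL(V_-)$ and let $H$ be its normaliser, which is generated by
$K$ and an element exchanging $V_+$ and $V_-$. Then $G/H$ is a symmetric space
of $\mathrm{PGL}_{2n}$. By Theorem \ref{thm-cm}, the Bruhat order of its double
cover $G/K$ is homotopy Cohen-Macaulay.

\begin{proposition}\label{prop-sym}
For $n\geq3$, the poset $\cB(G/H)$ is not Cohen-Macaulay over $\mathbb{F}_2$.
\end{proposition}

\begin{proof}
Let $Y\subset G/B$ be the closed set of complete flags such that
$\dim(F_{2i}\cap V_+)=\dim(F_{2i}\cap V_-)=i$ for $1\leq i\leq n$. A $K$-orbit
of $Y$ is specified by saying, for each $i$, whether the line
$F_{2i-1}/F_{2i-2}$ comes from $V_+$, from $V_-$, or from neither. These orbits
form the poset of non-empty faces of the $n$-cube, on which $H/K$ acts by the
antipodal map. A proper face is disjoint from its antipode. Hence the $H$-orbits
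strictly below the dense orbit of $Y$ form the face poset of a regular cell
decomposition of $\RP^{n-1}$. This space has dimension at least $2$ and non-zero
first homology with coefficients in $\mathbb{F}_2$.
\end{proof}

\end{document}
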